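\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\rv}[1]{\mathbf{#1}}

\title{A short proof of the transfer theorem for Cayley diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thornton proved that the local statistics of $\Gamma$-fiid labellings of a Cayley graph $G$ can all be reproduced, exactly or approximately, by $\aut(G)$-fiid labellings if and only if $G$ has an exact or approximate $\aut(G)$-fiid Cayley diagram. We derive both forms of this theorem from one coupling inequality. Ultrapowers, continuous model theory and the Ab\'ert--Weiss theorem are not needed.

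We also give a short proof of the principal application, that regular trees have approximate Cayley diagrams. It uses no measurable matching, orientation or edge coloring theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper rests on one observation: a Cayley diagram gives each vertex a system of coordinates, and iid labels are still iid when read in independently chosen coordinates. For instance, suppose the edges of the $3$-regular tree are properly $3$-colored. Then a vertex can name every other vertex by the word in $C_2^{*3}$ that leads to it, so it can run any randomized algorithm written for that group. If the coloring has rare mistakes, most vertices can still do this out to a large radius.

Let $G$ be the Cayley graph of a marked group $\Gamma$. A $\Gamma$-factor of iid (fiid) labelling of $G$ may use the generator attached to each edge, while an $\aut(G)$-fiid labelling sees only the graph. When does the extra information help? Can it produce, say, a denser independent set in a tree? Thornton \cite{Thornton} answered these questions. We recover his answers directly from the observation above and a recoloring argument on finite paths.

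\subsection{Statement of results}

The main theorem of \cite{Thornton} is the following transfer theorem.

\begin{thm}[{\cite[Theorem 1.4]{Thornton}}]\label{thm:main}
Let $\Gamma$ be a marked group and $G=\cay(\Gamma)$. Then $(1)\Leftrightarrow(2)$ and $(1^*)\Leftrightarrow(2^*)$, where:
\begin{enumerate}
\item[$(1)$] Every $\Gamma$-fiid labelling of $G$ has the same local statistics as some $\aut(G)$-fiid labelling.
\item[$(2)$] There is an $\aut(G)$-fiid $\Gamma$-Cayley diagram.
\item[$(1^*)$] The local statistics of every $\Gamma$-fiid labelling of $G$ are approximated by those of $\aut(G)$-fiid labellings.
\item[$(2^*)$] There is an $\aut(G)$-fiid approximate $\Gamma$-Cayley diagram.
\end{enumerate}
\end{thm}

The original proof treats the two halves separately. For the exact half, it matches diagrams with automorphisms fixing the identity and computes how this correspondence transforms under $\aut(G)$. For the approximate half, it codes the Bernoulli graphing as a group action and takes an ultrapower, in which the diagram becomes exact. It then returns to a standard space by the continuous L\"owenheim--Skolem theorem and applies the Ab\'ert--Weiss theorem \cite{AW}.

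Here both halves come from Lemma \ref{lem:lift}. Beyond elementary probability, we use only that an event in a product space is close in measure to one depending on finitely many coordinates. The role of the Ab\'ert--Weiss theorem is to find nearly independent labels inside an arbitrary free action. A factor of iid already has independent labels to spare, so this step disappears if we never leave $G$.

The ingredients have precedents. The exact half is folklore, and Lyons notes it for trees after \cite[Question 2.4]{Lyons}. Thornton's proof of that half also reads a second family of labels through the diagram. Running a truncated rule wherever the neighborhood looks right is the usual way to emulate an fiid process on another graph; see \cite[Section 4]{Lyons} and \cite{HLS}. Thornton remarks that the approximate half has more direct proofs, but does not give one.

We also reprove the principal application.

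\begin{thm}[{\cite[Theorem 1.6]{Thornton}}]\label{thm:trees}
If $G=\cay(\Gamma)$ is a tree, then there is an $\aut(G)$-fiid approximate $\Gamma$-Cayley diagram.
\end{thm}

The proof in \cite{Thornton} combines the Lyons--Nazarov matching theorem \cite{LN}, a balanced orientation theorem \cite{Orient}, the minimality of Bernoulli graphings \cite{HLS}, and hyperfiniteness. The closest alternative is Greb\'ik's work on approximate edge colorings and Schreier decorations \cite{Grebik}, which follows \cite{CLP,Toth} and covers far more graphs. It starts from an approximate Vizing theorem and removes the extra color along augmenting paths.

We instead let each vertex color its own half-edges, and we repair a fixed fraction of the disagreements in each round. Interchanging two colors along a path goes back to K\H{o}nig \cite{Konig}. Improving an improper coloring two colors at a time is also classical for finite graphs; see Fournier's argument in \cite[Chapter 6]{BM}. Colorings of half-edges are the port numberings of distributed computing \cite{Angluin}.

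The folklore equivalences about weak containment in \cite{Thornton}, and its other examples, are neither used nor reproved here.

\subsection{Notation and conventions}

Throughout, $\Gamma$ is a nontrivial group with identity $e$, marked by a finite symmetric generating set $E\not\ni e$. The graph $G=\cay(\Gamma)$ has vertex set $\Gamma$, and its edges are the ordered pairs $(s\gamma,\gamma)$ with $s\in E$. We view $\Gamma$ inside $\aut(G)$ as the right translations, and it shifts functions on $\Gamma$ by
\[(\gamma\cdot x)(\delta)=x(\delta\gamma).\]
We write $B_n(v)$ for the subgraph induced on the ball of radius $n$ about $v$, and $B_n=B_n(e)$. So $B_1$ has vertex set $E\cup\{e\}$. We allow $n=\infty$, with $B_\infty(v)=G$. The radius $r$ is always finite.

A \textbf{labelling} assigns an element of a finite set $K$ to each pair $(u,v)$ at distance at most $1$, where $(v,v)$ stands for the vertex $v$. Vertex labellings and edge labellings are included by giving the unused pairs a fixed label. For $H\leq\aut(G)$, an \textbf{$H$-fiid labelling} is a Borel map $\rv f$ from $[0,1]^\Gamma$ to labellings such that, on an invariant conull set,
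\[\rv f(x\circ h)=\rv f(x)\circ h\qquad\text{for all }h\in H.\]
We regard $\rv f$ as a random labelling by evaluating it at iid uniform labels. One uniform variable can be split into countably many independent ones. So an fiid construction may always call for \textbf{fresh} iid labels, independent of everything used so far.

The \textbf{local statistics} $\mu^r(\rv f)$ are the law of the isomorphism class of the rooted labelled graph $(B_r,e,\rv f)$. Condition $(1)$ asks for one $\rv g$ with $\mu^r(\rv g)=\mu^r(\rv f)$ for all $r$. Condition $(1^*)$ asks for a sequence with $\mu^r(\rv g_j)\to\mu^r(\rv f)$ for all $r$. We use the distance $d_{TV}(\mu,\nu)=\max_A|\mu(A)-\nu(A)|$, which is at most the probability of disagreement in any coupling of $\mu$ and $\nu$.

\section{Cayley diagrams and a lifting lemma}

\subsection{Fiid processes and local rules}

The \textbf{rule} of a $\Gamma$-fiid labelling $\rv f$ is the map $F:[0,1]^\Gamma\to K^{B_1}$ given by $F(x)(s)=\rv f(x)(s,e)$. By equivariance,
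\begin{equation}\label{eq:rule}
\rv f(x)(s\gamma,\gamma)=F(\gamma\cdot x)(s)\qquad(\gamma\in\Gamma,\ s\in B_1).
\end{equation}

For $1\leq n\leq\infty$, an \textbf{$n$-local rule} is a Borel map $F':[0,1]^{B_n}\to K^{B_1}$. We apply it to elements of $[0,1]^\Gamma$ by restriction. For every $\epsilon>0$ there are a finite $n$ and an $n$-local rule $F'$ with $\Prob(F'\neq F)\leq\epsilon$. Indeed, $F$ has finitely many level sets, and each can be approximated in measure by Borel sets depending on finitely many coordinates.

\subsection{Cayley diagrams}

The \textbf{standard diagram} is the edge labelling $c_{st}(s\gamma,\gamma)=s$. Right translations preserve it.

\begin{dfn}
Let $c$ label the edges of $G$ by elements of $E$. An \textbf{$n$-chart} of $c$ at $v$ is an isomorphism of rooted edge-labelled graphs
\[\varphi:(B_n,e,c_{st})\to(B_n(v),v,c).\]
We call $c$ a \textbf{$\Gamma$-Cayley diagram} if it has an $\infty$-chart at $e$. An $\aut(G)$-fiid \textbf{approximate $\Gamma$-Cayley diagram} is a sequence of $\aut(G)$-fiid edge labellings $\rv c_i$ such that, for every $r$,
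\[\Prob(\rv c_i\text{ has an $r$-chart at }e)\to1.\]
\end{dfn}

Approximate diagrams are defined in the same way in \cite{Thornton}. Exact diagrams are defined there by two properties: each generator occurs once at each vertex, and a walk is closed exactly when its labels multiply to $e$. This agrees with our definition. Any isomorphic copy of $c_{st}$ has the two properties. Conversely, if $c$ has them, we get an $\infty$-chart by sending $s_k\cdots s_1$ to the end of the walk from $e$ labelled $s_1,\dots,s_k$.

\begin{prop}\label{prop:charts}
Fix $c$ and $n\leq\infty$.
\begin{enumerate}
\item[(a)] There is at most one $n$-chart at each vertex.
\item[(b)] If $\varphi$ is an $(n+r)$-chart at $e$ and $\gamma\in B_r$, then $\delta\mapsto\varphi(\delta\gamma)$ is the $n$-chart at $\varphi(\gamma)$.
\item[(c)] If $c$ has an $r$-chart at $e$ for every $r$, then $c$ is a Cayley diagram.
\end{enumerate}
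\end{prop}

\begin{proof}
An automorphism of $(B_n,e,c_{st})$ that fixes $\gamma$ also fixes each neighbor $s\gamma\in B_n$. So it is the identity, which gives (a). For (b), right translation by $\gamma$ carries $B_n$ onto $B_n(\gamma)\subseteq B_{n+r}$, and $\varphi$ carries this ball onto $B_n(\varphi(\gamma))$. Both maps preserve labels. For (c), the charts extend one another by (a), so their union is an $\infty$-chart.
\end{proof}

\subsection{The lifting lemma}

To lift a labelling, each vertex reads fresh labels through its chart and applies a local rule.

\begin{lem}\label{lem:lift}
Let $\rv f$ be a $\Gamma$-fiid labelling with rule $F$, let $F'$ be an $n$-local rule with $1\leq n\leq\infty$, and let $\rv c$ be any $\aut(G)$-fiid labelling of the edges by $E$. There is an $\aut(G)$-fiid labelling $\rv g$ such that, for every $r$,
\[
d_{TV}\bigl(\mu^r(\rv f),\mu^r(\rv g)\bigr)\leq
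\Prob\bigl(\rv c\text{ has no $(n+r)$-chart at }e\bigr)+|B_r|\,\Prob(F'\neq F).
\]
\end{lem}

\begin{proof}
Let $\rv y$ be fresh labels. If $\rv c$ has an $n$-chart $\varphi_v$ at $v$, set
\[\rv g(\varphi_v(s),v)=F'(\rv y\circ\varphi_v)(s)\qquad(s\in B_1).\]
Otherwise give all pairs $(u,v)$ a fixed default label. Charts are unique, so this definition refers only to the labelled graph $(G,\rv c,\rv y)$. Hence $\rv g$ is $\aut(G)$-fiid.

Fix $r$, and define $\rv x\in[0,1]^\Gamma$ as follows. If $\rv c$ has an $(n+r)$-chart $\varphi$ at $e$, put $\rv x=\rv y\circ\varphi$ on $B_{n+r}$. Whether or not it does, fill all undefined coordinates with new independent uniform variables. Since $\varphi$ is injective and depends only on $\rv c$, the labels $\rv x$ are iid uniform given $\rv c$. So $\rv f(\rv x)$ has the law of $\rv f$.

Suppose that $\varphi$ exists and that $F'(\gamma\cdot\rv x)=F(\gamma\cdot\rv x)$ for all $\gamma\in B_r$. The probability that this fails is at most the claimed bound. By Proposition \ref{prop:charts}(b) and \eqref{eq:rule}, for $\gamma\in B_r$ and $s\in B_1$,
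\[
\rv g\bigl(\varphi(s\gamma),\varphi(\gamma)\bigr)=F'(\gamma\cdot\rv x)(s)=F(\gamma\cdot\rv x)(s)=\rv f(\rv x)(s\gamma,\gamma).
\]
Thus $\varphi$ restricts to an isomorphism from $(B_r,e,\rv f(\rv x))$ to $(B_r,e,\rv g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(2)\Rightarrow(1)$, apply the lemma to the given diagram with $n=\infty$ and $F'=F$. Both terms of the bound vanish for every $r$.

For $(2^*)\Rightarrow(1^*)$, fix $j\geq1$. Choose a finite $n$ and an $n$-local rule $F'$ with $|B_j|\,\Prob(F'\neq F)\leq1/j$. Then choose a term of the approximate diagram that has an $(n+j)$-chart at $e$ with probability at least $1-1/j$. The lemma gives $\rv g_j$ with $d_{TV}(\mu^r(\rv f),\mu^r(\rv g_j))\leq2/j$ for all $r\leq j$.

For the converses, note that the constant map with value $c_{st}$ is a $\Gamma$-fiid labelling. Its statistics $\mu^r(c_{st})$ are a point mass, and the weight that $\mu^r(\rv c)$ gives to this point is the probability that $\rv c$ has an $r$-chart at $e$. So $(1^*)$ applied to $c_{st}$ gives $(2^*)$. Likewise, $(1)$ applied to $c_{st}$ gives $(2)$, by Proposition \ref{prop:charts}(c).
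\end{proof}

Every $\aut(G)$-fiid labelling is $\Gamma$-fiid, so $(1^*)$ says that the two kinds of labelling have the same local statistics up to closure. This is what \cite{Thornton} phrases as local-global equivalence of the Bernoulli graphing and the Bernoulli shift graph.

The converses used an edge labelling. For readers who prefer to label only vertices, we record the usual coding.

\begin{prop}
Theorem \ref{thm:main} remains true if $(1)$ and $(1^*)$ refer only to vertex labellings.
\end{prop}

\begin{proof}
Only the converses need an argument. Order the vertices by their iid labels, and let $\chi(v)$ be the least positive integer not given to an earlier vertex within distance $2$. This uses at most $|B_2|$ colors. The recursion ends almost surely, since it reaches depth $k$ from a given vertex with probability at most $|B_2|^k/k!$.

Now $\rv f(v)=(\chi(sv))_{s\in B_1}$ is a $\Gamma$-fiid vertex labelling, and $c_{st}(u,v)$ is the unique $s\in E$ with $\rv f(v)(s)=\rv f(u)(e)$. So $c_{st}(u,v)$ is a fixed function of the labels of $u$ and $v$. Extend this function arbitrarily to all pairs of labels, and apply it to the labellings that $(1)$ or $(1^*)$ provides for $\rv f$. The resulting edge labellings match or approximate the statistics of $c_{st}$.
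\end{proof}

\section{Examples: trees}

In this section $G$ is a tree of degree $d=|E|$, and fiid means $\aut(G)$-fiid. If $d=1$, then $c_{st}$ is itself fiid, so assume $d\geq2$. We only ever need to make choices along finite paths, and the next lemma supplies them.

\begin{lem}\label{lem:cut}
Let $\rv H$ be an fiid subgraph of $G$ with degrees at most $2$, and let $\epsilon>0$. There is an fiid family of vertex-disjoint directed finite paths in $\rv H$ such that each edge of $G$ has probability at most $2\epsilon$ of lying in $\rv H$ but on none of the paths.
\end{lem}

\begin{proof}
Take fresh labels, and delete the edges of $\rv H$ that meet a vertex with label less than $\epsilon$. Almost surely each of the countably many rays in $\rv H$ contains such a vertex. As $G$ has no cycles, the remaining components are finite paths. Direct each one away from its endpoint with the smaller label.
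\end{proof}

\begin{dfn}
A \textbf{port labelling} is an edge labelling $p$ such that, for each vertex $v$, the map $u\mapsto p(u,v)$ is a bijection from the neighbors of $v$ to $E$. We call $p(u,v)$ the \textbf{port} of the edge $\{u,v\}$ at $v$. An edge is \textbf{good} if its two ports are equal, and \textbf{bad} otherwise.
\end{dfn}

Fiid port labellings exist: fix an order on $E$, and let each vertex rank its neighbors by their iid labels. For an fiid port labelling $\rv p$, let $\beta(\rv p)$ be the probability that a given edge is bad. The choice of edge does not matter, since $\aut(G)$ is transitive on edges.

\begin{lem}\label{lem:ports}
The infimum of $\beta(\rv p)$ over fiid port labellings is $0$.
\end{lem}

\begin{proof}
Given $\rv p$, choose distinct $a,b\in E$ so that an edge has port set $\{a,b\}$ with probability at least $\beta(\rv p)/d^2$. Let $\rv H$ consist of the edges, good or bad, with both ports in $\{a,b\}$. Its degrees are at most $2$, so we may apply Lemma \ref{lem:cut} with any $\epsilon>0$. On each resulting path $v_0,\dots,v_k$, do the following for $i=1,\dots,k$ in turn: if the edge $\{v_{i-1},v_i\}$ is currently bad, interchange the ports $a$ and $b$ at $v_i$.

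The result is an fiid port labelling $\rv p'$ in which every edge of every path is good. A good edge outside $\rv H$ has neither port in $\{a,b\}$, so it stays good. Thus an edge that is now bad was either bad and outside $\rv H$, or in $\rv H$ but on no path. Hence
\[\beta(\rv p')\leq(1-d^{-2})\,\beta(\rv p)+2\epsilon.\]
So the infimum $\beta_0$ satisfies $\beta_0\leq(1-d^{-2})\beta_0$, and $\beta_0=0$.
\end{proof}

It remains to direct the edges whose labels are not involutions.

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Fix $\epsilon>0$ and an fiid port labelling $\rv p$ with $\beta(\rv p)\leq\epsilon$. Choose one generator $s$ from each pair $\{s,s\inv\}\subseteq E$ with $s\neq s\inv$. Apply Lemma \ref{lem:cut} to the graph $\rv H_s$ of good edges with port $s$ or $s\inv$, and on each resulting path $v_0,\dots,v_k$ put
\[\rv c(v_i,v_{i-1})=s,\qquad \rv c(v_{i-1},v_i)=s\inv.\]
The graphs $\rv H_s$ share no edges, so there is no conflict. Put $\rv c=\rv p$ on all other edges.

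Call an edge \emph{spoiled} if it is bad, or if it lies in some $\rv H_s$ but on none of its paths. A given edge is spoiled with probability at most $(d+1)\epsilon$. A vertex $v$ that meets no spoiled edge is interior to one path for each chosen $s$. Therefore $u\mapsto\rv c(u,v)$ is a bijection from the neighbors of $v$ to $E$, and $\rv c(v,u)=\rv c(u,v)\inv$ for each neighbor $u$.

If this holds at every vertex of $B_r$, we can build an $r$-chart outward from $\varphi(e)=e$. Send each child $t\gamma$ of $\gamma$ to the neighbor $u$ of $\varphi(\gamma)$ with $\rv c(u,\varphi(\gamma))=t$. For $\gamma\neq e$, the same label leads back to the parent at $\gamma$ and at $\varphi(\gamma)$, so children correspond bijectively to children. Since $B_r$ is a tree, $\varphi$ is a chart. Thus, for every $r$,
\[\Prob(\rv c\text{ has no $r$-chart at }e)\leq d(d+1)|B_r|\,\epsilon.\]
Letting $\epsilon\to0$ gives an approximate Cayley diagram.
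\end{proof}

\begin{cor}[\cite{Thornton}]
If $G=\cay(\Gamma)$ is a tree, then $\Gamma$-fiid and $\aut(G)$-fiid independent sets have the same supremal density.
\end{cor}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:trees}, the statistics of a $\Gamma$-fiid independent set are approximated by those of $\aut(G)$-fiid sets $\rv I_j$. Remove from $\rv I_j$ every vertex with a neighbor in $\rv I_j$. What is left is independent, and the density removed tends to $0$. The other inequality holds because $\Gamma\leq\aut(G)$.
\end{proof}

As Thornton observed, this carries the Rahman--Vir\'ag bound \cite{RV} over to factors of iid on free groups.

\section{Open questions}

Iterating the proof of Lemma \ref{lem:ports} with rapidly decreasing $\epsilon$ makes the density of bad edges decay geometrically. It does not show that the labellings converge, since one repair may change ports all along a long path. So the argument does not settle the following question, which is open as far as we know.

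\begin{prb}[{Lyons \cite[Question 2.4]{Lyons}, Thornton \cite{Thornton}}]
Suppose $G=\cay(\Gamma)$ is a tree of degree at least $3$. Can the approximate diagram in Theorem \ref{thm:trees} be replaced by an exact one?
\end{prb}

\end{document}
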